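\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wid}{\operatorname{wd}}

\title{Optimally connected orientations of lattices\\ without edge-disjoint back and forth paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Joó showed that no finite edge-connectivity forces edge-disjoint $s\to t$ and $t\to s$ paths in an infinite digraph. We show that this already happens for orientations of the lattice $\Z^d$, $d\ge2$, with every edge taken $m$ times. Our examples are $(md-1)$-edge-connected, and we prove that this is best possible whenever $md\ge4$. In particular, there are planar one-ended examples of arbitrarily high edge-connectivity. The upper bound follows from a general theorem: every locally finite $4$-edge-connected example contains infinitely many disjoint infinite vertex sets, each entered by only finitely many edges.
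\end{abstract}

\section{Introduction}
\subsection{Basic notions}

Digraphs may have parallel edges. Paths and walks are directed, and paths are finite and simple. A \emph{ray} is a one-way infinite simple path directed away from its endvertex, and a \emph{backward ray} is one directed towards it. On either of them, \emph{beyond} means farther from the endvertex. We write $uPv$ for the segment of $P$ from $u$ to $v$, and $uP$ for the part of $P$ that starts at $u$. A walk \emph{avoids} another if they have no common edge. For a walk $P$, the digraph $D-P$ arises by deleting the edges of $P$. For a vertex set $S$, the digraph $D-S$ arises by deleting these vertices. The number of edges entering a vertex set $X$ is $\varrho_D(X)$. An \emph{arborescence} is a tree directed away from its root, and a \emph{branching} is a union of vertex-disjoint arborescences.

A digraph is \emph{$k$-edge-connected} (\emph{$k$-connected}) if it is strongly connected after the deletion of any fewer than $k$ edges (vertices). It is \emph{weakly $2$-linked} if for all vertices $s_1,t_1,s_2,t_2$ it has edge-disjoint $s_1\to t_1$ and $s_2\to t_2$ paths. We call it \emph{bad} if it has vertices $s,t$ without edge-disjoint $s\to t$ and $t\to s$ paths. Finally, $m\Z^d$ is the undirected graph on $\Z^d$ in which points at distance $1$ are joined by $m$ parallel edges.

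\subsection{Background and Motivation}

Finite $2$-edge-connected digraphs are weakly $2$-linked. This follows from a theorem of W.~Mader \cite{mader}, and also from the branching theorem, which we shall use below.

\begin{thm}[J. Edmonds \cite{edmonds}]\label{edmonds}
Let $V_1,\dots,V_k$ be nonempty vertex sets of a finite digraph. There are edge-disjoint spanning branchings with these root sets if and only if $\varrho(X)\ge|\{i:X\cap V_i=\varnothing\}|$ for every nonempty vertex set $X$.
\end{thm}

R.~Aharoni and C.~Thomassen \cite{AT} showed that Theorem \ref{edmonds} fails for infinite digraphs. It remains true in the absence of backward rays (Thomassen, see \cite{jooE}) or of rays \cite{jooE}. J.~P.~Gollin and K.~Heuer \cite{GH} proved a version for locally finite digraphs in which the connections need not be finite paths. For finite paths, even the simplest linkage statement is false.

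\begin{thm}[A. Joó \cite{joo}]\label{joo}
Bad $k$-edge-connected digraphs exist for every positive integer $k$.
\end{thm}

Joó also remarks that his examples can be made simple and $k$-connected. Undirected graphs behave differently: for odd $k$, every $(k+1)$-edge-connected infinite graph links any $k$ pairs by edge-disjoint paths \cite{AR}.

The digraphs of \cite{joo} branch like a tree along finite cuts and have continuum many ends. One may therefore ask whether the failure needs such an underlying graph. We show that it occurs in the integer lattices, which are one-ended, vertex-transitive and of polynomial growth. We also determine the largest edge-connectivity at which it occurs, for every lattice $m\Z^d$ with $d\ge2$ other than $\Z^3$. The graph $m\Z^d$ is $2md$-regular and $2md$-edge-connected, so the largest edge-connectivity of any of its orientations is $md$ (see \cite{AMM} for the general orientation theorem).

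\section{Main result}

\begin{thm}\label{main}
Let $d\ge2$ and $m\ge1$.
\begin{enumerate}
\item[(i)] The graph $m\Z^d$ has a bad $(md-1)$-edge-connected orientation. For $m=1$ it has a bad $(d-1)$-connected orientation.
\item[(ii)] If $md\ge4$, then every $md$-edge-connected orientation of $m\Z^d$ is weakly $2$-linked.
\item[(iii)] The graph $\Z^2$ has a bad $2$-edge-connected orientation.
\end{enumerate}
\end{thm}

Thus, for $md\ge4$, a bad $k$-edge-connected orientation of $m\Z^d$ exists if and only if $k\le md-1$. By (iii), a lower bound on $md$ is needed. One case remains undecided: we do not know whether $\Z^3$ has a bad $3$-edge-connected orientation.

We prove (i) in this section, and (ii) and (iii) in Section \ref{sharp}. The zigzags, the self-similarity and the descent in Lemma \ref{nopaths} are adapted from \cite{joo}. The new feature of the construction is a one-sided gadget with an apex, which allows us to fill the whole plane.

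\subsection{An auxiliary digraph}

Put $n=md$. We build a digraph $H$ with two kinds of edges, \emph{heavy edges} and \emph{rungs}. The \emph{zigzag} on $p_0,\dots,p_{2n+1}$ has the heavy edges $p_{2i}\to p_{2i+1}$ $(0\le i\le n)$ and $p_{2i}\to p_{2i-1}$ $(1\le i\le n)$, and the rungs $p_{2i-1}\to p_{2i}$ $(1\le i\le n)$. Its vertices are \emph{even} or \emph{odd} according to their index.

The \emph{gadget} $G(u,z,v)$, with \emph{terminals} $u,v$ and \emph{apex} $z$, is built by the following infinite recursion (see Figure \ref{fig}). Take a zigzag with $p_0=u$, $p_{2n+1}=v$ and new inner vertices. For $1\le i\le n$ add the heavy edges $p_{2i+1}\to p_{2i-1}$ and $p_{2i-1}\to z$, and attach a gadget
\[G_i=G(p_{2i},p_{2i-1},p_{2i-2})\]
whose other vertices are new. All gadgets are isomorphic, and no edge of a gadget leaves its apex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
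\fill[black!10] (0.6,1.5)--(1.5,0.5)--(2.4,1.5)--cycle;
\fill[black!10] (3.6,1.5)--(4.5,0.5)--(5.4,1.5)--cycle;
\node at (1.5,1.15) {$G_1$};
\node at (4.5,1.15) {$G_2$};
\node (p0) at (0,1.6) {$u$};
\node (p1) at (1.5,0) {$p_1$};
\node (p2) at (3,1.6) {$p_2$};
\node (p3) at (4.5,0) {$p_3$};
\node (p4) at (6,1.6) {$p_4$};
\node (p5) at (7.5,0) {$v$};
\node (z) at (3,-1.1) {$z$};
\foreach \a/\b in {p0/p1,p2/p1,p2/p3,p4/p3,p4/p5,p5/p3,p3/p1,p1/z,p3/z}
  \draw[->,very thick] (\a)--(\b);
\draw[->,dashed] (p1) to[bend right=22] (p2);
\draw[->,dashed] (p3) to[bend right=22] (p4);
\end{tikzpicture}
\caption{The gadget $G(u,z,v)$ for $n=2$. Rungs are dashed.}\label{fig}
\end{figure}

To obtain $H$, start with a zigzag from $s=p_0$ to $t=p_{2n+1}$. For $1\le i\le n$ attach $G_i=G(p_{2i},p_{2i-1},p_{2i-2})$, and also $G_i'$, which is $G(p_{2i-1},p_{2i},p_{2i+1})$ with all edges reversed. No two vertices of $H$ are joined by more than one heavy edge, and every rung is opposite to a heavy edge.

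\begin{lem}\label{conn}
If $F$ is a set of fewer than $n$ rungs, then $H-F$ is strongly connected.
\end{lem}
\begin{proof}
We first show that the terminals of each gadget reach each other inside it after the deletion of $F$. If the gadget contains no edge of $F$, use $p_0,p_1,\dots,p_{2n+1}$ in one direction. In the other direction use $p_{2n+1},p_{2n-1},\dots,p_1,p_2$, followed by the zigzag of $G_1$.

Only finitely many gadgets contain an edge of $F$. For such a gadget we may therefore assume the assertion for $G_1,\dots,G_n$. Then the even vertices reach each other, and $p_{2n}$ sends an edge to $v$. Conversely, $v$ reaches all odd vertices, and one of the $n$ rungs of the zigzag survives. This proves the assertion, and it holds for the reversed gadgets too.

In the initial zigzag of $H$, the even vertices consequently reach each other, and so do the odd ones. A heavy edge and a surviving rung put all of them in one strong component $C$ of $H-F$. If the terminals and the apex of a gadget lie in $C$, then so do the even vertices of its zigzag. So do the odd inner vertices, since each receives an edge from an even vertex and sends one to the apex. Reversed gadgets are symmetric. By induction on the depth, $C=V(H)$.
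\end{proof}

\begin{lem}\label{nopaths}
Every $s\to t$ path of $H$ shares a rung with every $t\to s$ path.
\end{lem}
\begin{proof}
Consider a gadget, or $H$ itself. Suppose that a $p_0\to p_{2n+1}$ path $P$ and a $p_{2n+1}\to p_0$ path $Q$ in it have no common rung. Cut the paths at the vertices $p_j$. Each piece is one of the following moves:
\begin{itemize}
\item from $p_{2i}$ to $p_{2i\pm1}$;
\item a rung $p_{2i-1}\to p_{2i}$;
\item a passage through $G_i$ between $p_{2i-2}$ and $p_{2i}$;
\item in a gadget, the edge $p_{2i+1}\to p_{2i-1}$; in $H$, a passage through $G_i'$ between $p_{2i-1}$ and $p_{2i+1}$.
\end{itemize}
Only rungs lead from odd to even vertices. Let $p_{2i-1}\to p_{2i}$ be the last such move of $Q$. Afterwards $Q$ visits $p_{2i},p_{2i-2},\dots,p_0$, so it crosses $G_i$ from $p_{2i}$ to $p_{2i-2}$. The path $P$ must move from an index at most $2i-1$ to an index at least $2i$ without using this rung.

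In a gadget, $P$ can only do so by crossing $G_i$ from $p_{2i-2}$ to $p_{2i}$. This gives a shorter pair of the same kind in $G_i$. By induction on the length of $Q$, gadgets contain no such pair, and neither do reversed gadgets.

In $H$, it follows that $P$ crosses $G_i'$ from $p_{2i-1}$ to $p_{2i+1}$. But $Q$ gets from $p_{2n+1}$ to $p_{2i-1}$ without visiting $p_{2i}$, so it crosses $G_i'$ in the opposite direction. This is a contradiction.
\end{proof}

\subsection{Orienting the lattice}

\begin{prop}\label{map}
There is a map $\varphi:\Z^2\to V(H)$ with the following properties.
\begin{enumerate}
\item[(a)] The preimage of each vertex is nonempty and connected.
\item[(b)] Two distinct vertices of $H$ are the images of adjacent points if and only if they are joined by a heavy edge.
\item[(c)] For each rung one can choose a horizontal edge of $\Z^2$ whose ends are mapped to the ends of the rung, with the chosen edges lying in distinct rows.
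\end{enumerate}
\end{prop}
\begin{proof}
We use words whose letters are distinct vertices of $H$. Suppose that a word contains $u\,z\,v$ as consecutive letters, in this or the opposite order. We \emph{expand} the gadget $G(u,z,v)$ as follows. Insert $p_1,p_3,\dots,p_{2n-1}$ one at a time, each next to $z$ on the side of $u$. Then delete $z$. Finally insert each $p_{2i}$, $1\le i\le n$, between $p_{2i-1}$ and $p_{2i+1}$. The pairs that become consecutive in this process are exactly the pairs joined by the heavy edges of the first step in the definition of the gadget. In the resulting word each of $G_1,\dots,G_n$ can be expanded.

Start with the word $p_0p_1\dots p_{2n+1}$ of the initial zigzag of $H$, and expand the gadgets $G_i$ and all their descendants in order of depth. The apex of a gadget awaiting expansion is not a terminal or apex of another such gadget, so the expansions do not interfere. We get an infinite sequence of words, each arising from the previous one by inserting or deleting an inner letter. The gadgets $G_i'$ give a second sequence with the same first word.

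A labelled row of $\Z^2$ \emph{spells} the word formed by the labels of its maximal constant intervals, the first and last of which are infinite. Let row $0$ spell the first word. We realize the first sequence in the lower half-plane and the second in the upper one, changing at most one label from each row to the next. Moving a boundary between intervals by one step is such a change. Hence we can give the finite intervals any positive lengths without altering the word. To insert a letter, write it on an end of a neighbouring interval of length at least $2$. To delete a letter, shrink its interval to one point and overwrite it by a neighbouring letter.

Each letter occupies overlapping intervals in consecutive rows, which gives (a). Adjacent points have labels that are equal or consecutive in one of the words, and every consecutive pair occurs, which gives (b). Each word has finitely many consecutive pairs, so repeating each row sufficiently often gives (c).
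\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Extend $\varphi$ to $\Z^d$ by ignoring the last $d-2$ coordinates, and call this labelled lattice the \emph{template}. An edge of the template is \emph{neutral} if its ends have the same label. Every other edge has a \emph{prescribed direction}, that of the corresponding heavy edge. The edges chosen in (c), placed in $\Z^2\times\{0\}$, are \emph{special}. Lemma \ref{conn} and Proposition \ref{map} give the following.
\begin{enumerate}
\item[$(*)$] The template is strongly connected if neutral edges can be used in both directions, the others in the prescribed direction, and all but fewer than $n$ special edges also in the opposite direction.
\end{enumerate}

We tile $m\Z^d$ by congruent boxes, called \emph{blocks}, one for each point of the template. We shall orient the edges between adjacent blocks in the prescribed direction whenever there is one, with exactly one exception for each special edge. Any such orientation $D$ is bad. Indeed, edge-disjoint back and forth paths between a vertex in a block labelled $s$ and a vertex in a block labelled $t$ would project to walks of $H$ without a common rung, contrary to Lemma \ref{nopaths}. It remains to achieve the stated connectivity.

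\medskip\noindent\emph{The case $m=1$.}
The blocks are $2\times2\times1\times\dots\times1$ boxes, each oriented as a directed $4$-cycle. Two blocks adjacent in one of the first two directions are joined by two edges. If the template edge is neutral, orient these two edges oppositely. Otherwise give both the prescribed direction, and reverse one of them if the template edge is special. Orient each line in the other $d-2$ directions positively if $x_1+x_2$ is even on it, and negatively otherwise.

Delete a set $S$ of at most $d-2$ vertices. A \emph{column} is the union of the blocks whose template points have given first two coordinates. We claim that each column stays strongly connected. For $d=2$ this is clear, so let $d\ge3$. Adjacent blocks of a column are joined in both directions. Hence one strong component $C$ of what remains of the column contains all but finitely many of its blocks. For $d\ge4$ this holds because the complement of a box in $\Z^{d-2}$ is connected. For $d=3$ it holds because a positive and a negative line of the column miss $S$. From any remaining vertex $v$ there start $d-1$ rays in the column that meet only in $v$: there are $d-2$ straight ones, and one that takes a step along the $4$-cycle and then goes straight. One of them misses $S$, so $v$ reaches $C$. Similarly $C$ reaches $v$, and the claim follows.

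Adjacent columns are still joined in the prescribed direction, or in both directions in the neutral case, because for $d\ge3$ there are infinitely many disjoint such edges. The reversed edges are pairwise disjoint by (c), so fewer than $n$ of them are lost. By $(*)$, $D-S$ is strongly connected. Thus $D$ is $(d-1)$-connected, and hence also $(d-1)$-edge-connected.

\medskip\noindent\emph{The case $m\ge2$.}
Put $L=(md)^2$ and $h=\lfloor m/2\rfloor$. The blocks are cubes whose side is a sufficiently large multiple of $3$. The \emph{core} of a block is the product of the middle thirds of its sides. Each lattice line consists of \emph{middle intervals}, where its varying coordinate lies in a middle third, and the \emph{stretches} between them. Each stretch corresponds to an edge of the template.

For a lattice edge $e$ we specify the number $f(e)$ of its copies that point in the positive direction. Put $f=h$ on middle intervals and neutral stretches. On a stretch with positive prescribed direction, let $f$ rise in unit steps from $h$ to $m$, equal $m$ on the edge between the two blocks, and fall in unit steps back to $h$. For a negative prescribed direction, let $f$ fall to $0$ and rise back. For each special edge choose one line through the two cores. On that stretch of this line use the extreme value $m-1$ instead of $m$, or $1$ instead of $0$.

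A \emph{step} of a line is a vertex at which $f$ changes along it. Since the blocks are large, we can put the steps of each line more than $L$ apart, and put the steps of lines in direction $i$ at vertices whose coordinate sum is $i$ modulo $d$. Then each vertex is a step of at most one line. Middle intervals, neutral stretches and the chosen special stretches can be traversed both ways. All other stretches can be traversed in the prescribed direction.

Delete a set $F$ of at most $md-2$ edges. Call a line \emph{clean} if it contains no edge of $F$. Call a value of the $i$th coordinate \emph{good} if it lies in a middle third and is not the $i$th coordinate of an end of an edge of $F$. Every middle third contains good values. A vertex is \emph{good} if all its coordinates are.

From a vertex on a clean line we can move along that line until the varying coordinate is good. The lines in all other directions are then clean, so we can make the remaining coordinates good one at a time. Hence every vertex on a clean line reaches a good vertex in $D-F$, and likewise is reached from one. If the vertex lies in a core, these moves are reversible and can lead to any good vertex of that core. Adjacent cores are joined by clean lines. The lines chosen for the special edges are distinct by (c), so fewer than $n$ of them are not clean. By $(*)$, all good vertices lie in one strong component $C$ of $D-F$.

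Suppose that the set $X$ of vertices that cannot reach $C$ is nonempty. No line meeting $X$ is clean, so $|X|\le|F|^2\le L$. A maximal interval of $X$ on a line therefore contains at most one step. At least $m-1$ edges of that line leave the interval, and exactly $m$ if it contains no step. If $|X|=1$, at least $md-1$ edges leave $X$. If $|X|\ge2$, at least $2d-1$ lines meet $X$, and at least
\[(2d-1)(m-1)=md-1+(d-1)(m-2)\ge md-1\]
edges leave $X$. This is impossible, since they all belong to $F$. In the same way, every vertex is reached from $C$.
\end{proof}

\section{Sharpness}\label{sharp}

In this section all digraphs are locally finite. A \emph{source} is an infinite vertex set entered by only finitely many edges.

\begin{thm}\label{positive}
A locally finite $4$-edge-connected digraph without infinitely many pairwise disjoint sources is weakly $2$-linked.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(ii) from Theorem \ref{positive}]
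In an $md$-edge-connected orientation of $m\Z^d$, all in-degrees and out-degrees equal $md$. So exactly half of the boundary edges of a finite set $W$ enter it. By the Loomis--Whitney inequality \cite{LW}, the sizes of the $d$ projections of $W$ along the axes have product at least $|W|^{d-1}$. Hence at least $d|W|^{1-1/d}$ lines meet $W$, and $\varrho(W)\ge md|W|^{1-1/d}$.

Let $X$ be a source and $a_j=|X\cap[-j,j]^d|$. A point outside the cube $[-j,j]^d$ has at most one neighbour in it, so
\[md\,a_j^{1-1/d}\le\varrho\bigl(X\cap[-j,j]^d\bigr)\le\varrho(X)+m(a_{j+1}-a_j).\]
Since $a_j\to\infty$, this gives $a_{j+1}^{1/d}\ge a_j^{1/d}+\frac12$ for all large $j$. Thus $\liminf a_j/(2j+1)^d\ge4^{-d}$. There are therefore at most $4^d$ pairwise disjoint sources, and Theorem \ref{positive} applies.
\end{proof}

\subsection{Basic tools}

A source remains a source when finitely many vertices are added or removed, and an infinite intersection of two sources is a source. The \emph{width} $\wid(X)$ of a vertex set is the supremum of the number of pairwise disjoint sources in it.

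Suppose that there is no infinite family of disjoint sources. Then every source contains one of width $1$, since otherwise repeated splitting would produce such a family. Take a maximal disjoint family $X_1,\dots,X_l$ of sources of width $1$. Every source meets some $X_i$ in an infinite set, and two disjoint sources cannot do so for the same $i$. Hence $\wid(V)=l$ is finite.

Call $(D,r,x,y)$ an \emph{instance} if $r,x,y$ are vertices of $D$, the vertex set $V$ has finite width, every vertex is reachable from $x$, and $\varrho(X)\ge4$ for every nonempty $X\subseteq V\setminus\{r\}$. Such a digraph is countable. For a path $P$, let $U(P)$ be the set of vertices reachable from $r$ in $D-P$. Theorem \ref{positive} follows from the next lemma, applied with $r=s_1$, $x=s_2$ and $y=t_2$.

\begin{lem}\label{rooted}
Every instance has an $x\to y$ path $P$ with $U(P)=V$.
\end{lem}

We need two variants of Lovász's proof \cite{lovasz} of Theorem \ref{edmonds}. Descending chains of tight sets, as in the second variant, were used by Joó in \cite{jooE}. Recall that $\varrho$ is submodular, and that the number of members of a fixed family that are disjoint from $X$ is a supermodular function of $X$.

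\begin{prop}\label{spend}
Let $D'$ be a spanning subdigraph of $D$, and let $K,V_1,\dots,V_k$ be vertex sets such that
\begin{equation}\label{cut}
\varrho_{D'}(X)\ge|\{i:X\cap V_i=\varnothing\}|\quad\text{for all finite nonempty }X\subseteq V\setminus K.
\end{equation}
Let $Q$ be a path of $D$ from $V_1$ to a vertex $u$. Then $D'\cup Q$ contains a path $P$ from $V_1$ to $u$ such that $D'-P$ satisfies \eqref{cut} for the family $V_2,\dots,V_k$.
\end{prop}
\begin{proof}
Put $q(X)=|\{i\ge2:X\cap V_i=\varnothing\}|$. By Zorn's lemma, there is a maximal branching $T\subseteq D'\cup Q$ with root set $V_1$ such that $\varrho_{D'-T}(X)\ge q(X)$ for all $X$ in \eqref{cut}. Call such an $X$ tight if equality holds. A nonempty intersection of two tight sets is tight.

Suppose that $u\in Y:=V\setminus V(T)$. If no tight set meets $Y$, we can add to $T$ an edge of $Q$ that enters $Y$. Otherwise take a minimal tight set $X$ meeting $Y$. We have $\varrho_{D'-T}(X\cap Y)=\varrho_{D'}(X\cap Y)>q(X)$, so some edge of $D'-T$ goes from $X\setminus Y$ to $X\cap Y$. By the minimality of $X$ it enters no tight set, and it can be added to $T$. Both cases contradict maximality. So $u\in V(T)$, and we take the path of $T$ from $V_1$ to $u$.
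\end{proof}

For a finite system of edge-disjoint arborescences, call an edge \emph{unused} if it belongs to none of them. Let $\varrho'(X)$ be the number of unused edges entering $X$, and let $\pi(X)$ be the number of arborescences that have no vertex in $X$. The system is \emph{feasible} if its members are finite and
\begin{equation}\label{feas}
\varrho'(X)\ge\pi(X)
\end{equation}
for every nonempty $X\subseteq V$.

\begin{prop}\label{grow}
Let $D$ be countable, let $1\le\wid(V)<\infty$, and let $T^0$ be a member of a feasible system.
\begin{enumerate}
\item[(a)] If $\wid(V)=1$, then $T^0$ extends to an arborescence $T$ that meets every source, such that replacing $T^0$ by any finite arborescence between $T^0$ and $T$ gives a feasible system.
\item[(b)] Suppose that the system consists of $T^0$ and a one-vertex arborescence. Then there are a source $X$ of width $1$ and a finite extension of $T^0$ that preserves feasibility and contains the tails of all edges entering $X$.
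\end{enumerate}
\end{prop}
\begin{proof}
By Zorn's lemma, extend $T^0$ by unused edges to an arborescence $T$ that is maximal subject to \eqref{feas} for all nonempty $X$ with $\varrho(X)<\infty$. Every finite arborescence between $T^0$ and $T$ then gives a feasible system. Indeed, for a set that it misses nothing has changed. For a set that it meets, either infinitely many unused edges enter, or the inequality follows from the one for $T$.

From now on $\varrho'$ and $\pi$ refer to the system containing $T$. Put $U=V(T)$ and $Y=V\setminus U$. Inequality \eqref{feas} holds for all nonempty subsets of $Y$, as neither side has changed. If $Y=\varnothing$ we are done, so assume otherwise.

Call $Z$ \emph{tight} if $\varrho(Z)<\infty$, $Z$ meets both $U$ and $Y$, and $\varrho'(Z)=\pi(Z)$. The set $V$ is tight. For a tight $Z$ we have
\[\varrho'(Z\cap Y)\ge\pi(Z\cap Y)>\pi(Z)=\varrho'(Z),\]
so an unused edge $e$ goes from $Z\cap U$ to $Z\cap Y$. By the maximality of $T$, any such edge enters a tight set $Z'$. Submodularity of $\varrho'-\pi$ gives equality in \eqref{feas} for $Z\cap Z'$, and also equality in the supermodular inequality for $\pi$. The latter forces $Z\cap Z'$ to meet $U$. Thus $Z\cap Z'$ is a tight proper subset of $Z$ entered by $e$.

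Iterate this, always taking the first available $e$ in a fixed enumeration of the edges. We get tight sets $Z_1\supsetneq Z_2\supsetneq\cdots$, each entered by an unused edge with tail in $U$. They are infinite, hence sources. Their intersection $Z$ spans no unused edge from $U$ to $Y$. We claim that $Z\subseteq U$. Otherwise there are $\pi(Z\cap Y)$ unused edges entering $Z\cap Y$, all with tails outside $Z$. For large $j$ they all enter $Z_j$, although $\varrho'(Z_j)=\pi(Z_j)<\pi(Z\cap Y)$.

Let $X$ be a source that meets every $Z_j$. Since $Z\subseteq U$ and $\varrho(X)<\infty$, for large $j$ every edge entering $X\cap Z_j$ either enters $Z_j$ or has both ends in $U$.

In (a), every source $X$ meets every $Z_j$. If $X\cap U=\varnothing$, then for large $j$ we get the contradiction
\[\varrho'(X\cap Z_j)\le\varrho'(Z_j)=\pi(Z_j)<\pi(X\cap Z_j).\]

In (b), some member $X$ of a maximal disjoint family of sources of width $1$ meets every $Z_j$ in an infinite set. Since $\pi(Z_j)\le1$, only one unused edge enters $Z_j$, and its tail is in $U$. The other edges entering $Z_j$ belong to $T$. So for large $j$ all edges entering the source $X\cap Z_j$ have their tails in $U$, and hence in a finite part of $T$.
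\end{proof}

\subsection{Instances of width one}

The next lemma is the main step. We find four edge-disjoint rays and let two walks change places by moving between them. Similar moves between rays are used for undirected graphs in \cite{ubiq}.

\begin{lem}\label{one}
An instance with $\wid(V)=1$ has an $x\to y$ path $P$ for which $V\setminus U(P)$ is finite.
\end{lem}
\begin{proof}
Suppose not. Then $V\setminus U(P)$ is a source for every $x\to y$ path $P$.

\medskip\noindent\emph{Five rays.}
Since $\wid(V)=1$, any finite intersection of sources is a source. Call a ray \emph{deep} if it has a subray in every source. An arborescence that meets every source contains a deep ray starting at its root. To see this, note that if the descendants of a vertex meet every source, then so do the descendants of one of its children. Following such children gives a ray. For a given source $X$, the subtree of descendants of a far vertex of this ray meets $X$ and contains no edge entering $X$, so that vertex lies in $X$.

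The one-vertex arborescences $T_0=\{x\}$ and $T_1=T_2=T_3=\{r\}$ form a feasible system. So Proposition \ref{grow}(a) gives a deep ray $O$. Enumerate $V$, and let $S_j$ consist of the first $j$ vertices. Let $X_j$ be the set of vertices that reach infinitely many vertices of $O$ in $D-S_j$. This is a source. Any source $X$ contains $X_j$ as soon as $S_j$ contains the tails of the edges entering $X$.

Using Proposition \ref{grow}(a), extend $T_0,\dots,T_3$ in turn, preserving feasibility, so that after round $j$ they all meet $X_j$. In the limit we get edge-disjoint arborescences $T_0,\dots,T_3$ that meet every source and satisfy \eqref{feas} for finite sets. Choose a deep ray $O_i\subseteq T_i$ starting at the root of $T_i$.

An \emph{escape to $O_i$} is a finite walk from $r$ followed by a subray of $O_i$. An escape meets every source, in particular every set $V\setminus U(P)$. Hence
\begin{equation}\label{block}
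\text{no $x\to y$ walk avoids an escape.}
\end{equation}
The rays $O_1,O_2,O_3$ are themselves escapes.

There are disjoint sets $A_0,\dots,A_3$ of unused edges such that every finite nonempty set missing $T_i$ is entered by an edge of $A_i$. For the subsets of a given finite set $S$, this follows from Theorem \ref{edmonds}: contract $V\setminus S$ to one vertex and add it to each root set $V(T_i)\cap S$. The general statement follows by compactness, as in \cite{GH}. By \eqref{block}, the set of vertices that reach $y$ along $A_0$ misses $T_0$. No edge of $A_0$ enters this set, so it is infinite. By K\H{o}nig's lemma, $A_0$ contains a backward ray $B$ ending at $y$.

We call $O_0,\dots,O_3,B$ \emph{the five rays}, and obtain $D_0$ from $D$ by deleting their edges. Each $T_i\cup A_i$ has an edge entering any finite nonempty set that misses the root of $T_i$. Therefore, for finite nonempty $X$,
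\begin{equation}\label{reserve}
\varrho_{D_0}(X)\ge\text{the number of those of }O_0\cup B,\ O_1,\ O_2,\ O_3\text{ that have no vertex in }X.
\end{equation}
We also use the following observation.
\begin{enumerate}
\item[$(\dagger)$] An infinite set $I$ with $\varrho_{D_0}(I)<\infty$ contains infinitely many vertices of one of the five rays.
\end{enumerate}
Otherwise $I$ would be a source, and so it would contain a subray of $O_0$.

\medskip\noindent\emph{Moving between the rays.}
Let $R,R'$ be two of the five rays. A \emph{link} from $R$ to $R'$ is a path of $D_0$, possibly trivial, from $V(R)$ to $V(R')$. Write $R\Rightarrow R'$ if such a link exists outside every finite vertex set. A \emph{chain} is a sequence $R_0\Rightarrow\dots\Rightarrow R_l$ of distinct rays. A \emph{transfer} along it is a path from $V(R_0)$ to $V(R_l)$ that uses only edges of $D_0$ and of $R_1,\dots,R_{l-1}$. Transfers exist outside every finite set. Indeed, we can choose the links one at a time so that on each intermediate $O_i$ the outgoing link starts beyond the end of the incoming one, with the opposite order on $B$.

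A link or transfer is \emph{late} if it is chosen disjoint from all finite walks and vertices named before it, and from the segments of the five rays between their endvertices and these walks and vertices.

There is a chain from each $O_i$ to each other ray $R$. To see this, take a finite set $S$ that witnesses every failure of $\Rightarrow$. The vertices that reach $R$ in $D-S$ form a source, so $D-S$ contains a path from $O_i$ to $R$. The rays whose edges it uses, in order, yield a chain.

A chain from $O_0$ to $B$ contains $O_1,O_2,O_3$, since otherwise a transfer along it gives an $x\to y$ walk that avoids one of them. After renumbering,
\[O_0\Rightarrow O_1\Rightarrow O_2\Rightarrow O_3\Rightarrow B,\]
and $O_i\Rightarrow B$ fails for $i\le2$.

\begin{prop}\label{overtake}
Let $N$ be a finite walk from $x$ followed by a subray of $O_i$, where $i\in\{1,2\}$. If $N$ avoids $O_3$ and $B$, then no escape to $O_j$ with $j<i$ avoids $N$.
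\end{prop}
\begin{proof}
Otherwise there are a subray $vO_j$ and an $r\to v$ path $J$ that both avoid $N$. It suffices to choose $J$ so that all but finitely many vertices of $B$ reach $y$ in $(D_0\cup B)-J$. For then we can follow $N$, take a late transfer along $O_i\Rightarrow\dots\Rightarrow B$, and continue to $y$. This walk avoids $J$ and $vO_j$, contrary to \eqref{block}.

If $J$ avoids $B$, there is nothing to do. Otherwise let $w$ be the last vertex of $J$ on $B$. We may assume that $w$ is not reachable from $r$ in $D-N-B$, as else $J$ can be chosen to avoid $B$. Put $K=V(N)\cup V(O_1)\cup V(O_3)$.

No vertex of $K$ reaches $w$ in $D_0-N$. Indeed, the vertices of $O_3$, and those of $O_1$ before it first meets $N$, are reachable from $r$ in $D-N-B$. The other vertices of $K$ are reachable from $x$ in $D-O_3$. If one of these reached $w$ in $D_0$, we would get an $x\to y$ walk avoiding $O_3$.

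Follow $O_3$, a late link to $B$, then $B$ as far as $w$, and then $wJ$. This walk contains an $r\to v$ path $Q$ that avoids $N$ and $wB$. By \eqref{reserve}, Proposition \ref{spend} applies to $D_0-N$, $K$ and $Q$ with $V_1=V_2=\{r\}$. We get an $r\to v$ path $J'$ avoiding $N$ and $wB$, such that an edge of $D_0-N-J'$ enters every finite nonempty set that misses $K$.

Let $I$ be the set of vertices that reach $w$ in $D_0-N-J'$. It misses $K$, so it is infinite, and $(\dagger)$ applies. It contains no far vertex of $O_0$ or $O_2$, because those are reachable from $x$ in $D-O_3$. Hence it contains infinitely many vertices of $B$. From a far vertex of $B$ we can now go along $B$ to $I$, from there to $w$, and along $B$ to $y$, always avoiding $J'$. So $J'$ is a suitable choice.
\end{proof}

Consider a chain from $O_3$ to $O_0$. For $i=1,2$, let $N_i$ follow $O_0$, a transfer along $O_0\Rightarrow\dots\Rightarrow O_i$, and then $O_i$. The chain contains $O_1$, since otherwise a late transfer gives an escape to $O_0$ that avoids $N_1$. It contains $O_2$ before $O_1$, since otherwise we get an escape to $O_1$ that avoids $N_2$. Also, $B$ cannot directly follow $O_2$ or $O_1$. Consequently
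\begin{equation}\label{back}
O_2\Rightarrow O_1\Rightarrow O_0,\qquad\text{and}\qquad O_3\Rightarrow O_2\ \text{ or }\ O_3\Rightarrow B\Rightarrow O_2.
\end{equation}

\medskip\noindent\emph{Changing places.}
Let $M$ be a walk that follows $O_0$ from $x$ and then a link to a vertex $a$ of $O_1$. Take a late transfer along $O_1\Rightarrow O_2\Rightarrow O_3\Rightarrow B$, and let $v$ be its first vertex. Put
\[K=V(M)\cup V(O_0)\cup V(O_3)\cup V(B).\]
By \eqref{reserve}, the digraph $D_0-M$ satisfies \eqref{cut} for the family $\{v\},V(O_1),V(O_2),\{r\}$. We now choose four paths. Three of them come from successive applications of Proposition \ref{spend}, each of which uses up one member of this family.
\begin{enumerate}
\item Using $\{v\}$ and the transfer, we get a path $E$ from $v$ to $B$ whose edges lie in $D_0-M$, $O_2$ and $O_3$. It has an edge outside $D_0$, and the first such edge lies on $O_2$. Otherwise we could go from $x$ through $v$ to $B$ or to $O_3$, and on to $y$, avoiding $O_2$. Let $b$ be the tail of that edge, and add the vertices of $rO_2b$ to $K$. In the family we may then replace $V(O_2)$ by $V(bO_2)$.
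\item Using $V(O_1)$ and a late link, we get a link $L_{12}$ in $D_0-M-E$ from $O_1$ to a vertex of $O_2$ beyond all vertices of $E$.
\item Let $L_{10}$ be a late link from $O_1$ to $O_0$.
\item Using $V(bO_2)$ and a late link, we get a link $L_{21}$ in $D_0-M-E-L_{12}$ from $bO_2$ to a vertex of $O_1$ beyond the first vertex of $L_{10}$.
\end{enumerate}
The links $L_{21}$ and $L_{10}$ are edge-disjoint. Otherwise $O_2$, $L_{21}$, $L_{10}$ and $O_0$ would give an escape to $O_0$ that avoids the walk formed by $M$ and $aO_1$, contrary to Proposition \ref{overtake}.

Let $D_1=D_0-M-E-L_{12}-L_{21}$. The member $\{r\}$ of the family is left, so an edge of $D_1$ enters every finite nonempty set that misses $K$. Let $I$ be the set of vertices that reach $v$ in $D_1$.

We claim that $I$ misses $K$. If it met $M$ or $O_0$, we could go from $x$ to $v$ and then along $E$ and $B$ to $y$, avoiding $O_1$. Now let $N$ be the walk formed by $M$, $aO_1v$, $vEb$ and $bO_2$. Every vertex of $O_3$, $B$ or $rO_2b$ is reachable from $r$ in $D-N$; for $B$, use a late link from $O_3$. If $I$ contained such a vertex, continuing to $v$ and along $vO_1$ would give an escape to $O_1$ that avoids $N$. This contradicts Proposition \ref{overtake}, and the claim follows.

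Hence $I$ is infinite. By $(\dagger)$, it contains infinitely many vertices of $O_1$ or of $O_2$.

In the first case, follow $O_0$, a late link to $O_1$, and $O_1$ to a vertex of $I$. Go from there to $v$ in $D_1$, and then along $E$ and $B$ to $y$. This walk avoids the escape that follows $O_1$, $L_{12}$ and $O_2$: it uses $O_1$ only beyond the start of $L_{12}$, and $O_2$ only before the end of $L_{12}$. This contradicts \eqref{block}.

In the second case, let $N'$ follow $M$, $aO_1v$, $vEb$, then $O_2$ to the start of $L_{21}$, then $L_{21}$, and finally $O_1$. To build an escape, follow $O_3$, a late transfer to $O_2$ given by \eqref{back}, and $O_2$ to a vertex of $I$. Go from there to $v$ in $D_1$, along $O_1$ to the start of $L_{10}$, and then along $L_{10}$ and $O_0$. This escape uses $O_2$ and $O_0$ only beyond the parts used by $N'$, and $O_1$ only between the two parts used by $N'$. The two walks also have no common edge in $D_0$. This contradicts Proposition \ref{overtake} and proves Lemma \ref{one}.
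\end{proof}

\subsection{Instances of finite width}

\begin{proof}[Proof of Lemma \ref{rooted}]
We use induction on $l=\wid(V)$. If $l=0$, then $V$ is finite. Theorem \ref{edmonds} gives edge-disjoint spanning arborescences rooted at $r$ and at $x$, and we take $P$ in the second. Now let $l\ge1$. We first prove the following.
\begin{enumerate}
\item[$(\ddagger)$] Let $P$ be an $x\to y$ path. Let $X$ be a set with $\wid(X)<l$ such that all edges entering $X$ have their tails in $U(P)$. Then some $x\to y$ path $P'$ satisfies $U(P')\supseteq U(P)\cup X$.
\end{enumerate}
Put $X'=X\setminus U(P)$. Every edge entering $X'$ has its tail in $U(P)$, and therefore belongs to $P$. Let $D'$ consist of $P$, the subdigraph induced by $X'$, a new vertex $r'$, four edges from $r'$ to each vertex of $V(P)\setminus X'$, and an edge from $y$ to $r'$. Then $(D',r',x,y)$ is an instance of width at most $\wid(X)$. Indeed, subsets of $X'$ keep all their entering edges, every other nonempty set missing $r'$ receives four edges from $r'$, and all of $X'$ is reachable from $P$.

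Let $P'$ be given by the induction hypothesis for $D'$. It does not visit $r'$, which can be entered only from $y$, so it is a path of $D$. Its edges inside $U(P)$ belong to $P$, whence $U(P)\subseteq U(P')$. A path of $D'-P'$ from $r'$ to a vertex of $X'$ enters $X'$ for the last time from a vertex of $U(P)$. So also $X'\subseteq U(P')$, which proves $(\ddagger)$.

By $(\ddagger)$ with $X=V\setminus U(P)$, it suffices to find an $x\to y$ path $P$ with $\wid(V\setminus U(P))<l$. For $l=1$ this is Lemma \ref{one}. For $l\ge2$, apply Proposition \ref{grow}(b) to the feasible system $\{r\},\{x\}$. We get a source $X$ of width $1$ and a finite arborescence $T$, rooted at $r$, that contains the tails of all edges entering $X$. By feasibility, an $x\to y$ path $P$ avoids $T$, and then $V(T)\subseteq U(P)$. Now $(\ddagger)$ gives a path $P'$ with $X\subseteq U(P')$. Hence $\wid(V\setminus U(P'))<l$.
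\end{proof}

This completes the proofs of Theorem \ref{positive} and Theorem \ref{main}(ii).

\subsection{The square lattice}

The last example also shows that $4$ cannot be replaced by $2$ in Theorem \ref{positive}.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Draw $\Z^2$ so that the \emph{diagonals} $x_1-x_2=j$ are vertical, with $j$ increasing to the right and $x_1+x_2$ increasing upwards. The edges between diagonals $j$ and $j+1$ form a two-way infinite path $\Sigma_j$. Orient $\Sigma_0$ and $\Sigma_2$ upwards and all other $\Sigma_j$ downwards. Every in-degree and out-degree is $2$, so at least two edges leave every finite nonempty set.

Delete an edge $e$. The faces centred on diagonals $0,\dots,3$ are bounded by directed cycles, and together they form a strip. Far above $e$ the vertices of the strip reach each other, and so do those far below $e$. One of $\Sigma_0,\Sigma_2$ and one of $\Sigma_1,\Sigma_3$ is intact. So one strong component $C$ contains all but finitely many vertices of the strip. From all but finitely many vertices to the left of the strip, we can decrease $x_1$ as far as we like and then decrease $x_2$ until we reach $C$. On the right of the strip the same holds with the coordinates exchanged. Every vertex reaches infinitely many vertices, and hence reaches $C$. The map $(x_1,x_2)\mapsto(3-x_1,-x_2)$ preserves the strip and reverses the orientation, so by symmetry every vertex is reached from $C$. Thus the orientation is $2$-edge-connected.

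Take $s$ on diagonal $-1$ and $t$ on diagonal $4$. Suppose that edge-disjoint back and forth paths between them exist, and let $W$ be the closed walk they form. Assign to each face the winding number of $W$ around it. Almost all these numbers are $0$. The number on the left of a directed edge exceeds the number on its right by $1$ if the edge is in $W$, and equals it otherwise. So the numbers do not decrease when a downward path $\Sigma_j$ is crossed from left to right in the drawing. They are therefore nonnegative on faces centred on diagonals $j\le0$, and nonpositive on faces centred on diagonals $j\ge3$.

Each edge of $W$ borders a positive face or a negative face. Its edges at $s$ border positive faces, and its edges at $t$ border negative faces. As $W$ is connected, some vertex is incident with both a positive and a negative face. This vertex must lie on one of the diagonals $0,\dots,3$. But there the ingoing and outgoing edges alternate around the vertex, so the numbers on its four faces differ pairwise by at most $1$. This is a contradiction.
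\end{proof}

\end{document}
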